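# Frobenius and the peculiar modular form of weight one

Claude

*Autonomous unpublished manuscript*

**Introduction.**

In this paper we give an elementary proof of the theorem of Kudla, Rapoport and Yang [**12**] that the positive Fourier coefficients of a certain nonholomorphic modular form of weight one are degrees of $0$-cycles on a moduli scheme of CM elliptic curves. The argument rests on factoring isogenies through Frobenius. This reduces the count of the points of a cycle to an equation $x^2=c$ in the class group, and the multiplicity of a point to one coefficient of a power series. We begin with the statements.

Let $q>3$ be a prime with $q\equiv 3 \pmod 4$. Let $\boldsymbol{k}=\mathbb{Q}(\sqrt{-q})$, with ring of integers $\mathcal{O}$, class number $h$ and quadratic character $\chi$. Write $\rho(n)=\sum_{d\mid n}\chi(d)$ for the number of ideals of norm $n$, and put $\rho(x)=0$ if $x$ is not a positive integer. Set
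$$\Lambda(s)=\pi^{-s/2}\Gamma(\tfrac s2)\zeta(s),\qquad \Lambda(s,\chi)=\pi^{-(s+1)/2}\Gamma(\tfrac{s+1}2)L(s,\chi),\qquad \Lambda_{\boldsymbol{k}}(s)=\Lambda(s)\Lambda(s,\chi).$$
For $\tau=u+iv$ with $v>0$ and for $\mathrm{Re}(s)>1$, the Eisenstein series of [**12**] is
$$E^*(\tau,s)=q^{(s+1)/2}\Lambda(s+1,\chi)\,v^{s/2}\sum_{\gamma\in\Gamma_\infty\backslash SL_2(\mathbb{Z})}\frac{\Phi(\gamma)}{(c\tau+d)\,|c\tau+d|^{s}}. \tag{0.1}$$
Here $\Gamma_\infty$ is the upper triangular subgroup, $(c,d)$ is the bottom row of $\gamma$, and $\Phi(\gamma)$ is $\chi(d)$ if $q\mid c$ and $-iq^{-1/2}\chi(c)$ otherwise. The form in question is defined, after analytic continuation, by
$$\phi(\tau)=-\frac{\partial}{\partial s}E^*(\tau,s)\Big|_{s=0}.$$

**Theorem 1.** *Put $\beta_1(t)=\int_1^\infty e^{-tx}\,dx/x$. Then*
$$\phi(\tau)=a_0(\phi,v)+\sum_{n>0}a_n(\phi)\,e(n\tau)+2\sum_{n>0}\rho(n)\,\beta_1(4\pi nv)\,e(-n\tau),$$
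*where $a_0(\phi,v)=-h\big(\log(qv)+2\Lambda'(1,\chi)/\Lambda(1,\chi)\big)$ and, for $n>0$,*
$$a_n(\phi)=2\sum_{d\mid n}\chi(d)\log\frac{qn}{d^2}. \tag{0.2}$$
*Equivalently,*
$$a_n(\phi)=2\log(q)\,(\mathrm{ord}_q(n)+1)\,\rho(n)+2\sum_{p\ \mathrm{inert}}\log(p)\,(\mathrm{ord}_p(n)+1)\,\rho(n/p). \tag{0.3}$$

**Theorem 2.** *For $\mathrm{Re}(s)>1$,*
$$\int_0^\infty\big(\phi(iv)-a_0(\phi,v)\big)v^{s-1}\,dv=\Lambda_{\boldsymbol{k}}(s)\left[\log(q)+\frac{\Lambda'(s,\chi)}{\Lambda(s,\chi)}-\frac{\Lambda'(s)}{\Lambda(s)}\right].$$

These are proved in sections 1 and 2 by Poisson summation. The method is Hecke's [**4**], and Herrero and von Pippich [**5**] have already recovered Theorem 1, by way of logarithmic divisor sums, from the classical expansion. We include a short version so that both sides of the main identity are computed from their definitions.

Next, let $\mathcal{M}$ be the stack over $\mathcal{O}$ of elliptic curves $E/S$ with an action $\iota$ of $\mathcal{O}$ which induces the structure map $\mathcal{O}\to\mathcal{O}_S$ on $\mathrm{Lie}\,E$. An endomorphism $y$ is *special* if $y\,\iota(a)=\iota(\bar a)\,y$ for all $a\in\mathcal{O}$. For $n>0$, let $\mathcal{Z}(n)$ be the stack of triples $(E,\iota,y)$ with $y$ special and $y^2=-n$. Both stacks are finite over the moduli stack of elliptic curves, since endomorphisms of given degree are parametrized by a finite scheme. Let $M$ and $Z(n)$ be their coarse moduli schemes. We will see that $Z(n)$ is artinian, and its degree is
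$$\deg Z(n)=\sum_{\xi\in Z(n)}\log\#\mathcal{O}_{Z(n),\xi}.$$
The main theorem is the following.

**Theorem 3.** *For every $n>0$,*
$$\deg Z(n)=a_n(\phi).$$
*If $\rho(n)\ne0$, then $Z(n)$ lies over $q$. If $\rho(n/p)\neq0$ for an inert prime $p$, then $Z(n)$ lies over $p$. In all other cases $Z(n)$ is empty and $a_n(\phi)=0$.*

The proof in [**12**] has two substantial ingredients. The points of $Z(n)$ are counted by describing maximal orders in quaternion algebras, following Gross and Zagier [**3**]. Their multiplicities are obtained, through the Serre–Tate theorem, by quoting Gross's theorem on canonical liftings [**2**], which is proved with formal cohomology. Both steps have since been reworked. Howard [**6**] and Kudla and Yang [**13**] organize the count by means of Serre's tensor construction, still inside the quaternion algebra. The multiplicities can also be obtained from crystalline deformation theory, as in Howard [**7**], or, for odd $p$, from an intersection formula on Lubin–Tate space, as in Li [**14**].

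Our simplification lies in this geometric half, sections 3 and 4. It uses no quaternion algebras, class field theory, $p$-divisible groups or crystals, and neither the theorem of Serre–Tate nor that of Gross. The two ingredients above are replaced by Propositions 4.1 and 4.2, which are proved in full by one argument for all nonsplit primes, including $2$ and $q$.

Several ideas are borrowed. Propositions 3.3 and 3.4 are classical results, going back to Deuring [**1**], and the dimension count in the first of them is a standard route to his lifting theorem. The lifting construction in Proposition 4.2 is Drinfeld's; see [**8**], §1.1. Following the leading term of an obstruction under multiplication by a uniformizer is an idea present in Gross [**2**] and Keating [**10**]. Finally, Proposition 4.1 is an analogue of the archimedean count in [**13**], §2.1, with Frobenius in place of complex conjugation.

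**Notation.** We write $e(z)=e^{2\pi iz}$, and usually $a$ for $\iota(a)$. The relative Frobenius is $F$. Recall that $\mathcal{O}^\times=\{\pm1\}$ and that $h$ is odd, by genus theory. Besides elementary facts on isogenies, we use the following textbook results on elliptic curves; see [**9**], [**11**].

(a) A morphism of elliptic curves preserving the origins is a homomorphism. Over a noetherian local ring, a homomorphism is determined by its reduction (*rigidity*).

(b) An elliptic curve over $\bar{\mathbb{F}}_p$ has universal deformation ring $W_0[[t]]$, where $W_0$ is the ring of Witt vectors of $\bar{\mathbb{F}}_p$.

(c) Over a field, every isogeny is a power of $F$ followed by a separable isogeny. The ring $\mathrm{End}(E)\otimes\mathbb{Z}_\ell$ acts faithfully on the Tate module $T_\ell(E)$ for $\ell$ prime to the characteristic.

(d) A complex CM elliptic curve is defined, with its endomorphisms, over a number field, and has potentially good reduction. An isogeny between curves with good reduction reduces to an isogeny of the same degree.

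## §1. The Fourier expansion.

In this section we prove Theorem 1. All Fourier coefficients will be expressed through the integral
$$K(t,s)=\int_0^\infty w^s\Big(w+\frac tw\Big)e^{-\pi(w-t/w)^2}\,\frac{dw}{w},\qquad t\in\mathbb{R}.$$
It is entire in $s$ if $t\neq0$, and $K(0,s)=\frac12\pi^{-(s+1)/2}\Gamma(\frac{s+1}2)$ for $\mathrm{Re}(s)>-1$.

**Lemma 1.1.** *(i) As $|t|\to\infty$, $e^{-2\pi t}K(t,s)=O(e^{-\pi|t|})$, locally uniformly in $s$.*

*(ii) If $t>0$, then $K(t,0)=1$.*

*(iii) If $t<0$, then $K(t,0)=0$ and $\frac{\partial K}{\partial s}(t,0)=\frac12\beta_1(4\pi|t|)$.*

*Proof.* With $w=|t|^{1/2}e^\theta$ and $\sigma=\mathrm{Re}(s)$, we have
$$e^{-2\pi t}|K(t,s)|\le 2|t|^{(\sigma+1)/2}\int_{\mathbb{R}}e^{\sigma\theta}\cosh\theta\;e^{-2\pi|t|\cosh2\theta}\,d\theta,$$
which gives (i). For (ii), substitute $x=w-t/w$. For (iii), put $b=2|t|^{1/2}$, so that
$$K(t,s)=|t|^{s/2}\int_{\mathbb{R}}e^{s\theta}\,b\sinh\theta\;e^{-\pi b^2\cosh^2\theta}\,d\theta.$$
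At $s=0$ the integrand is odd. Integrating by parts and then setting $x=r\cosh\theta$, we find that the derivative at $s=0$ is
$$\int_{\mathbb{R}}\int_{b\cosh\theta}^\infty e^{-\pi x^2}dx\,d\theta=\int_b^\infty\!\!\int_{\mathbb{R}}e^{-\pi r^2\cosh^2\theta}\cosh\theta\,d\theta\,dr=\int_b^\infty e^{-\pi r^2}\frac{dr}r=\tfrac12\beta_1(\pi b^2).\quad\square$$

**Proposition 1.2.** *Put $A(s)=q^{(s+1)/2}\Lambda(s+1,\chi)v^{s/2}$ and*
$$\sigma_n(s)=\sum_{c\mid n,\ c>0}c^{-s}\big(q^{-s/2}\chi(n/c)-q^{s/2}\chi(c)\big).$$
*Then $E^*(\tau,s)$ is entire in $s$, and*
$$E^*(\tau,s)=A(s)-A(-s)+2v^{-s/2}\sum_{n\ne0}\sigma_n(s)K(nv,s)\,e(n\tau). \tag{1.1}$$

*Proof.* Suppose that $\mathrm{Re}(s)>1$, and let
$$g(z)=\pi^{-s/2-1}\Gamma(\tfrac s2+1)\,z^{-1}|z|^{-s}=2\int_0^\infty\bar z\,e^{-\pi w^2|z|^2}w^{s+2}\,\frac{dw}w.$$
The factor $L(s+1,\chi)$ in (0.1) removes the condition that $c$ and $d$ be coprime. Combining $(c,d)$ with $(-c,-d)$, we get
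$$E^*(\tau,s)=A(s)+q^{(s+1)/2}v^{s/2}\sum_{c\ge1}\sum_{d\in\mathbb{Z}}\Big(\chi(d)\,g(qc\tau+d)-iq^{-1/2}\chi(c)\,g(c\tau+d)\Big). \tag{1.2}$$
For $\eta>0$, the Fourier transform of the Gaussian gives
$$\int_{\mathbb{R}}g(x+i\eta)e(-\xi x)\,dx=-2i\int_0^\infty w^s\Big(\eta w+\frac\xi w\Big)e^{-\pi(\eta^2w^2+\xi^2/w^2)}\frac{dw}w=-2i\,\eta^{-s}e^{-2\pi\xi\eta}K(\xi\eta,s).$$
Poisson summation and the Gauss sum $\sum_{a \bmod q}\chi(a)e(am/q)=i\sqrt q\,\chi(m)$ therefore yield, for $\mathrm{Im}(z)=\eta$,
$$\begin{aligned}\sum_d g(z+d)&=-2i\,\eta^{-s}\sum_{m\in\mathbb{Z}}K(m\eta,s)\,e(mz),\\ \sum_d\chi(d)\,g(qz+d)&=2q^{-s-1/2}\eta^{-s}\sum_{m\in\mathbb{Z}}\chi(m)K(m\eta,s)\,e(mz).\end{aligned}$$
Insert these in (1.2) with $z=c\tau$, and collect the terms with $cm=n$. Those with $m=0$ add up to $-q^{s/2}\Lambda(s,\chi)v^{-s/2}$, which is $-A(-s)$ by the functional equation of $L(s,\chi)$. This proves (1.1). By Lemma 1.1(i), its right side converges locally uniformly for all $s$. $\square$

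*Proof of Theorem 1.* Apply $-\partial/\partial s$ to (1.1) at $s=0$. The constant term is $-2A'(0)$, and $A(0)=h$ by the class number formula. For $n<0$, use $\sigma_n(0)=-2\rho(-n)$ and Lemma 1.1(iii). For $n>0$, we have $\sigma_n(0)=0$ and $K(nv,0)=1$, so $a_n(\phi)=-2\sigma_n'(0)$, which is (0.2).

The sum $\sum_{d\mid n}\chi(d)(n/d^2)^s$ is multiplicative in $n$. Differentiating its factorization at $s=0$, and writing $m=\mathrm{ord}_p(n)$, we obtain
$$\tfrac12a_n(\phi)=\log(q)\rho(n)+\sum_{p\mid n}\log(p)\,\rho(n/p^m)\sum_{j=0}^m\chi(p^j)(m-2j).$$
If $p$ is split, or if $p$ is inert and $m$ is even, the inner sum vanishes by the symmetry $j\mapsto m-j$; in the latter case $\rho(n/p)=0$ as well. If $p$ is inert and $m$ is odd, the sum is $m+1$, and $\rho(n/p^m)=\rho(n/p)$. If $p=q$, the sum is $m$, and $\rho(n/q^m)=\rho(n)$. This gives (0.3). $\square$

## §2. The Mellin transform.

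By Theorem 1, all terms of $\phi(iv)-a_0(\phi,v)$ are nonnegative. We may therefore integrate termwise for real $s>1$, and the finiteness of the result justifies the same computation for $\mathrm{Re}(s)>1$. By the duplication formula, $\Lambda_{\boldsymbol{k}}(s)=2(2\pi)^{-s}\Gamma(s)\zeta(s)L(s,\chi)$.

Writing $n=ad$ in (0.2), we see that the positive terms contribute
$$2(2\pi)^{-s}\Gamma(s)\sum_{a,d\ge1}\frac{\chi(d)(\log q+\log a-\log d)}{(ad)^s}=\Lambda_{\boldsymbol{k}}(s)\left[\log(q)+\frac{L'(s,\chi)}{L(s,\chi)}-\frac{\zeta'(s)}{\zeta(s)}\right].$$
For the negative terms we integrate first over $v$, as in [**12**], §4. They contribute $\Lambda_{\boldsymbol{k}}(s)$ times
$$\int_1^\infty(2x-1)^{-s}\frac{dx}x=\int_0^1\frac{w^{s-1}}{1+w}\,dw=\sum_{j\ge0}\frac{(-1)^j}{s+j}=\frac{d}{ds}\log\frac{\Gamma(\frac{s+1}2)}{\Gamma(\frac s2)}.$$
Adding the two contributions proves Theorem 2. $\square$

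## §3. Frobenius and complex multiplication.

In this section we determine the characteristics in which special endomorphisms occur, and describe $\mathcal{M}$ there.

If $\mathcal{O}$ acts on an elliptic curve $E$ over a ring $B$, we call the resulting homomorphism $\mathcal{O}\to\mathrm{End}(\mathrm{Lie}\,E)=B$ the *type* of $E$. In characteristic $p$, the curve $E^{(p)}$ inherits an action for which $F$ is $\mathcal{O}$-linear, and its type is the $p$th power of the type of $E$.

**Lemma 3.1.** *Let $(E,\iota,y)$ be a point of $\mathcal{Z}(n)$ over an algebraically closed field. Then the characteristic is a prime $p$ which does not split in $\boldsymbol{k}$. If $p$ is inert, the inseparable degree of $y$ is an odd power of $p$.*

*Proof.* Write $y=y'\circ F^m$ with $y'$ separable; in characteristic $0$, read $y'=y$ and $p^m=1$. Then $y'$ is conjugate-linear and is an isomorphism on Lie algebras. Hence, in the base field,
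$$a^{p^m}=\bar a\qquad\text{for all }a\in\mathcal{O}. \tag{3.1}$$
This is impossible in characteristic $0$. In characteristic $p$, it shows that the kernel of the structure map is stable under conjugation, so $p$ does not split. If $p$ is inert, conjugation is the $p$th power map of $\mathcal{O}/p=\mathbb{F}_{p^2}$, so (3.1) holds exactly when $m$ is odd. $\square$

From now on, fix a nonsplit prime $p$, and put
$$(\varpi,f)=\begin{cases}(p,\,2)&\text{if $p$ is inert,}\\ (\sqrt{-q},\,1)&\text{if }p=q,\end{cases}\qquad Q=p^f=N(\varpi).$$
Let $\kappa$ be an algebraic closure of $\mathcal{O}/\varpi$, and let $W$ be the completed strict henselization of $\mathcal{O}$ at $\varpi$. This is a discrete valuation ring with uniformizer $\varpi$ and residue field $\kappa$. We regard $\kappa[\epsilon]$, where $\epsilon^2=0$, as a $W$-algebra through $\kappa$.

**Lemma 3.2.** *For a point $(E,\iota)$ of $\mathcal{M}$ over $\kappa$ or $\kappa[\epsilon]$, the endomorphism $\varpi$ is the composite of $F^f$ and an isomorphism $E^{(Q)}\to E$.*

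*Proof.* An isogeny which is zero on Lie algebras factors through $F$. Indeed, it pulls the invariant differential back to $0$, so its expansion in a parameter $X$ at the origin is a series in $X^p$, and it therefore kills $\ker F$.

Thus $\varpi=\lambda\circ F$ with $\lambda:E^{(p)}\to E$ an $\mathcal{O}$-linear isogeny. Comparing types gives $(a^p-a)\mathrm{Lie}(\lambda)=0$ for all $a\in\mathcal{O}$. If $p$ is inert, some $a^p-a$ is nonzero in $\kappa$, so $\lambda$ also factors through $F$. In both cases $\varpi$ factors through $F^f$, and both of these have degree $Q$. $\square$

In particular, a curve in $\mathcal{M}(\kappa)$ has no $\kappa$-point of order $p$. So the inseparable degree of any of its isogenies is the full $p$-part of the degree.

**Proposition 3.3.** *The complete local ring $R$ of $\mathcal{M}$ at a point $(E,\iota)\in\mathcal{M}(\kappa)$ is $W$.*

*Proof.* The $Q$th power map of $\kappa[\epsilon]$ factors through $\kappa$. By Lemma 3.2, the curve underlying any deformation of $(E,\iota)$ to $\kappa[\epsilon]$ is therefore constant, and by rigidity so is the action. Hence the tangent space of $R$ over $W$ is zero, and $W\to R$ is surjective. It remains to show that $\dim R\ge1$.

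Let $\alpha=\iota(\frac{1+\sqrt{-q}}2)$. By rigidity, a deformation of our point is just a deformation of $E$ to which $\alpha$ lifts; the $\mathcal{O}$-algebra structure of the base is recovered as the type. So $R=S/I$ for an ideal $I$ of $S=W_0[[t]]$. Let $\mathfrak m$ be the maximal ideal of $S$. The usual obstruction to lifting a morphism to a smooth scheme, applied to $\alpha$ and $S/\mathfrak mI\to S/I$, lies in
$$H^1(E,\alpha^*T_E)\otimes_\kappa I/\mathfrak mI\;\simeq\; I/\mathfrak mI,$$
since $T_E$ is trivial and $E$ has genus one. Let $b\in I$ represent it. Then $\alpha$ lifts over $S/(\mathfrak mI+bS)$, first as a morphism and then, after a translation, as an endomorphism. Thus $I=\mathfrak mI+bS$. By Nakayama's lemma $I=bS$, and so $\dim R\ge\dim S-1=1$. $\square$

We write $\mathcal{E}/W$ for the resulting universal lift of $(E,\iota)$.

For $\ell\ne p$, the module $T_\ell(E)$ is faithful over $\mathcal{O}\otimes\mathbb{Z}_\ell$, and hence free of rank one. This has two consequences. First, the ring of $\mathcal{O}$-linear endomorphisms of $E$ has rank two, so it is $\mathcal{O}$. Second, the finite $\mathcal{O}$-submodules of $E(\kappa)$ correspond bijectively to the ideals $\mathfrak a$ prime to $p$, by $\mathfrak a\mapsto E[\mathfrak a]$, and $\#E[\mathfrak a]=N(\mathfrak a)$. Put $E_{\mathfrak a}=E/E[\mathfrak a]$. The quotient map is étale, so $E_{\mathfrak a}$ has the same type as $E$.

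**Proposition 3.4.** *The rule $[\mathfrak a]\cdot E=E_{\mathfrak a}$ defines a simply transitive action of $Cl(\boldsymbol{k})$ on $M(\kappa)$.*

*Proof.* We have $(E_{\mathfrak a})_{\mathfrak b}=E_{\mathfrak{ab}}$. Also, $E_{\mathfrak a}\simeq E$ exactly when $E[\mathfrak a]$ is the kernel of an $\mathcal{O}$-linear endomorphism, that is, when $\mathfrak a$ is principal. So the action is well defined and free. By (d), the reduction of $\mathbb{C}/\mathcal{O}$ provides a point of $M(\kappa)$.

Given two points $E$ and $E'$, lift them to $W$, and identify an algebraic closure of $\mathrm{Frac}(W)$ with $\mathbb{C}$ as an abstract field. The lifts become $\mathbb{C}/\mathfrak c$ and $\mathbb{C}/\mathfrak c'$, for fractional ideals $\mathfrak c$ and $\mathfrak c'$, with $\mathcal{O}$ acting on both by multiplication. Multiplication by a suitable element of $\mathfrak c'\mathfrak c^{-1}$ is an $\mathcal{O}$-linear isogeny of degree prime to $p$. Its reduction identifies $E'$ with some $E_{\mathfrak a}$. $\square$

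## §4. The special cycles.

In this section we count the points of $Z(n)$ over $\kappa$ and find their multiplicities. Write $n=p^mn'$ with $p\nmid n'$. An endomorphism of degree $n$ has inseparable degree $p^m$. By Lemma 3.1, $Z(n)(\kappa)$ is therefore empty if $p$ is inert and $m$ is even.

*In the next two propositions we exclude this case.* Then (3.1) holds in $\kappa$, and there is an integer $r\ge0$ with
$$m+1=f\,(r+1). \tag{4.1}$$

**Proposition 4.1.** $\#Z(n)(\kappa)=2\rho(n')$.

*Proof.* If $y$ is special, then $y^2$ commutes with $\sqrt{-q}$ while $y$ anticommutes with it. The equation $y^2-\mathrm{tr}(y)y+\deg(y)=0$ thus gives $y^2=-\deg(y)$. Since $\mathrm{Aut}(E,\iota)=\{\pm1\}$ commutes with $y$, we must count the special endomorphisms of degree $n$ of all $E\in M(\kappa)$.

Let $E^\dagger$ be $E^{(p^m)}$ with its $\mathcal{O}$-action conjugated. By (3.1), $E^\dagger$ is again in $M(\kappa)$. The factorization $y=y'\circ F^m$ identifies the special endomorphisms of degree $n$ with the $\mathcal{O}$-linear isogenies $y':E^\dagger\to E$ of degree $n'$. Such a $y'$ is given by an ideal $\mathfrak b$ of norm $n'$ with
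$$[\mathfrak b]\cdot E^\dagger=E, \tag{4.2}$$
together with one of the two isomorphisms $(E^\dagger)_{\mathfrak b}\simeq E$.

Fix $E_0\in M(\kappa)$, and write $E_0^\dagger=c\cdot E_0$ and $E=x\cdot E_0$ with $c,x\in Cl(\boldsymbol{k})$. By construction $(E_{\mathfrak a})^\dagger=(E^\dagger)_{\bar{\mathfrak a}}$, so $E^\dagger=x^{-1}c\cdot E_0$. Condition (4.2) becomes
$$x^2=[\mathfrak b]\,c. \tag{4.3}$$
Since $h$ is odd, this has exactly one solution $x$ for each $\mathfrak b$. $\square$

**Proposition 4.2.** *Let $(E,\iota,y)\in\mathcal{Z}(n)(\kappa)$. Then $y$ lifts to an endomorphism of $\mathcal{E}$ modulo $\varpi^{r+1}$, but not modulo $\varpi^{r+2}$.*

*Proof.* Choose a parameter $X$ along the origin of $\mathcal{E}$. Let $P,\bar P\in XW[[X]]$ be the expansions of the endomorphisms $\varpi$ and $\bar\varpi=\pm\varpi$. By the condition on the type and Lemma 3.2,
$$P=\varpi X+\cdots,\qquad \bar P=\bar\varpi X+\cdots,\qquad P\equiv\bar P\equiv0 \mod (\varpi,X^Q). \tag{4.4}$$
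By Lemma 3.2 and (4.1), we can write $y=\varpi^ry_0$, where $y_0\in\mathrm{End}(E)$ has inseparable degree $d=p^{f-1}$. Note that $d<Q$. Lift the expansion of $y_0$ to a series $Y=\gamma X^d+\cdots\in X^dW[[X]]$, with $\gamma\in W^\times$, and put
$$G=\underbrace{P\circ\cdots\circ P}_{r}\circ\,Y=\gamma\,\varpi^rX^d+\cdots. \tag{4.5}$$

We first construct the lift modulo $\varpi^{r+1}$. Let $B$ be any $W/\varpi^{r+1}$-algebra. The map $\mathcal{E}(B)\to E(B/\varpi B)$ is surjective by smoothness, and $X$ identifies its kernel with $\varpi B$. Since $P(\varpi^iB)\subset\varpi^{i+1}B$ for $i\geq1$, the endomorphism $\varpi^r$ kills this kernel. Hence
$$z\longmapsto\varpi^r\big(\text{any lift of }y_0(z\bmod\varpi)\big)$$
is a well defined endomorphism of $\mathcal{E}(B)$, functorial in $B$. It is thus an endomorphism of $\mathcal{E}$ over $W/\varpi^{r+1}$, and it lifts $y$. Evaluating it on the tautological point over $B=W[X]/(\varpi^{r+1},X^N)$, for all $N$, shows that its expansion is $G$ modulo $\varpi^{r+1}$.

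Now suppose that $y$ lifts modulo $\varpi^{r+2}$. By rigidity, the lift is special and has expansion $G+\varpi^{r+1}H$ for some $H\in XW[[X]]$. Therefore
$$(G+\varpi^{r+1}H)\circ P\equiv\bar P\circ(G+\varpi^{r+1}H)\mod\varpi^{r+2}.$$
Modulo $X^Q$, both $P$ and $\bar P$ are divisible by $\varpi$, by (4.4). So $H$ drops out of both sides:
$$G\circ P\equiv\bar P\circ G\mod(\varpi^{r+2},X^Q).$$
As $d<Q$, we may compare the coefficients of $X^d$. By (4.4) and (4.5), they are $\gamma\varpi^r\varpi^d$ and $\gamma\varpi^r\bar\varpi$. Hence
$$\varpi^d\equiv\bar\varpi\mod\varpi^2.$$
For inert $p$ this says that $p^p\equiv p \pmod{p^2}$, and for $p=q$ it says that $2\varpi\equiv0\pmod{\varpi^2}$. Both are false. $\square$

*Proof of Theorem 3.* By Lemma 3.1 and Proposition 4.1, $Z(n)$ lies over $q$ and the inert primes dividing $n$, and has finitely many points over each. Being of finite type over $\mathcal{O}$, it is artinian with finite local rings.

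Fix a nonsplit $p$ for which (4.1) holds. By rigidity, the deformations of a point $(E,\iota,y)\in\mathcal{Z}(n)(\kappa)$ are those deformations of $(E,\iota)$ to which $y$ lifts. The complete local ring of $\mathcal{Z}(n)$ at this point is thus a quotient of $W$, by Proposition 3.3, and it is $W/\varpi^{r+1}$, by Proposition 4.2. The corresponding ring of the coarse scheme is the ring of invariants under the automorphism group $\{\pm1\}$. This group acts trivially, because $-1$ is an automorphism of every deformation.

It follows that $Z(n)\otimes_{\mathcal{O}}W$ is a disjoint union of $2\rho(n')$ copies of $\mathrm{Spec}\,W/\varpi^{r+1}$. Base change from the localization $\mathcal{O}_{(\varpi)}$ to $W$ preserves lengths. So the part of $Z(n)$ over $p$ has degree
$$2\rho(n')\,(r+1)\log(Q)=2\log(p)\,(\mathrm{ord}_p(n)+1)\,\rho(n').$$
Here $\rho(n')=\rho(n)$ if $p=q$, and $\rho(n')=\rho(n/p)$ if $p$ is inert and $m$ is odd. If $p$ is inert and $m$ is even, the fiber is empty and $\rho(n/p)=0$. Summing over $p$ gives exactly (0.3), so $\deg Z(n)=a_n(\phi)$.

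We have also shown that the fiber at $q$ is nonempty exactly when $\rho(n)\neq0$, and that the fiber at an inert $p$ is nonempty exactly when $\rho(n/p)\ne0$. The first condition says that no inert prime divides $n$ to an odd power. The second says that $p$ is the only one which does. At most one of these conditions holds, and the assertions about the support follow. $\square$

**Remark 4.3.** The proof determines the cycle on $M$, and not only its degree. By (4.3), the number of points of $Z(n)(\kappa)$ above $x\cdot E_0$ is twice the number of ideals of norm $n'$ in the class $x^2c^{-1}$, and each of them has length $(m+1)/f$.

## References

[**1**] M. Deuring, *Die Typen der Multiplikatorenringe elliptischer Funktionenkörper*, Abh. Math. Sem. Hansischen Univ. **14** (1941), 197–272.

[**2**] B. Gross, *On canonical and quasi-canonical liftings*, Invent. Math. **84** (1986), 321–326.

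[**3**] B. Gross and D. Zagier, *On singular moduli*, J. reine angew. Math. **355** (1985), 191–220.

[**4**] E. Hecke, *Theorie der Eisensteinschen Reihen höherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik*, Abh. Math. Sem. Univ. Hamburg **5** (1927), 199–224.

[**5**] S. Herrero and A.-M. von Pippich, *Mock modular forms whose shadows are Eisenstein series of integral weight*, arXiv:1809.05690.

[**6**] B. Howard, *Moduli spaces of CM elliptic curves and derivatives of Eisenstein series*, lectures at the Morningside Center, Beijing, 2009.

[**7**] B. Howard, *Complex multiplication cycles and Kudla–Rapoport divisors*, Ann. of Math. **176** (2012), 1097–1171.

[**8**] N. Katz, *Serre–Tate local moduli*, in: Surfaces algébriques, Lecture Notes in Math. **868**, Springer, 1981, 138–202.

[**9**] N. Katz and B. Mazur, *Arithmetic moduli of elliptic curves*, Ann. of Math. Studies **108**, Princeton, 1985.

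[**10**] K. Keating, *Lifting endomorphisms of formal $A$-modules*, Compositio Math. **67** (1988), 211–239.

[**11**] J. Silverman, *The arithmetic of elliptic curves* and *Advanced topics in the arithmetic of elliptic curves*, Graduate Texts in Math. **106** and **151**, Springer.

[**12**] S. Kudla, M. Rapoport and T. Yang, *A peculiar modular form of weight one*, arXiv:math/9808143; published as *On the derivative of an Eisenstein series of weight one*, Internat. Math. Res. Notices (1999), no. 7, 347–385.

[**13**] S. Kudla and T. Yang, *On the pullback of an arithmetic theta function*, arXiv:1106.4732.

[**14**] Q. Li, *On Gross–Keating's result of lifting endomorphisms for formal modules*, arXiv:1902.10789.
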